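# Maxwell's conjecture holds for three point charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the field of three point charges has at most four isolated equilibrium points. This is the bound asserted by Maxwell in 1873, and it is sharp. The charges may have arbitrary signs, the equilibria may be degenerate, and the Coulomb kernel may be replaced by $|x|^{-p}$ for any $p>0$. The best previous bound was six, for nondegenerate equilibria of positive charges. The proof adapts the ridgeline method of Ray and Lindsay for normal mixtures and uses no computer calculation.

## 1. Introduction

Let $a_1,\dots,a_N\in\mathbb R^n$ be distinct points, let $q_1,\dots,q_N$ be nonzero real numbers, and let $p>0$. An *equilibrium* is a critical point of the potential

$$V(x)=\sum_{i=1}^N \frac{q_i}{|x-a_i|^{p}},\qquad x\in\mathbb R^n\setminus\{a_1,\dots,a_N\}.$$

The Coulomb case is $p=1$, $n=3$. For this case Maxwell [8, §113] asserted, without a complete proof, that there are at most $(N-1)^2$ equilibria. Gabrielov, Novikov and Shapiro [6] formulated the assertion, for configurations whose equilibria are nondegenerate, as *Maxwell's conjecture*. Its first nontrivial case is $N=3$, where it predicts at most four equilibria. This case is singled out as open in the problem lists of Eremenko [4] and Shapiro [10].

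### Previous results

- Gabrielov, Novikov and Shapiro [6] proved the bound 12 for nondegenerate equilibria of three charges.
- Gabrielov, D. Novikov, T. Novikov and Shapiro [5] recently proved the bound 6 for nondegenerate equilibria of three *positive* charges, for every $p>0$. They leave open whether six can occur. They also note that, in their setting, the bound 4 is equivalent to there being at most one local minimum in the plane of the charges.
- The bound 4 was known for special configurations. Killian [7] treated equal charges on an equilateral triangle. Tsai treated certain symmetric triangles [11] and charges of equal magnitude [12].
- The general bounds are exponential in $N$; see Zolotov [13], Edelsbrunner, Fillmore and Oliveira [2], and Enciso and Peralta-Salas [3]. The bound in [3] allows mixed signs and degenerate equilibria. It gives 118 for three noncollinear Coulomb charges.
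- Arathoon, Ball and Kvalheim [1] disproved the conjecture for $N=5$.

### New results

We settle the case $N=3$.

**Theorem 1.** *Let $N=3$, $n\ge2$ and $p>0$, and let the charges have arbitrary signs.*

*(a) If $a_1,a_2,a_3$ are not collinear, there are at most four equilibria, degenerate ones included. If also $q_1+q_2+q_3=0$, there are at most three.*

*(b) If $a_1,a_2,a_3$ lie on a line, there are at most two equilibria on that line. The equilibria off the line, if any, form a single $(n-2)$-sphere, which is a pair of points when $n=2$.*

*(c) For every noncollinear triple of points there are positive charges with exactly four equilibria, all nondegenerate.*

*In particular, the maximum number of isolated equilibria of three point charges is four.*

The main step is a uniqueness theorem, which holds for simplices of any dimension.

**Theorem 2.** *Let $d\ge2$ and $p>d-2$. Place nonzero charges of arbitrary signs at $d+1$ affinely independent points of $\mathbb R^d$. Then $V$ has at most one equilibrium in $\mathbb R^d$ at which its Hessian is semidefinite. In particular, $V$ has at most one local extremum.*

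We also determine which positive charges give four nondegenerate equilibria. Let $a_1a_2a_3$ be a triangle of area $S$. For an interior point $x$ with barycentric coordinates $\alpha_i$, put $\rho_i=|x-a_i|^2$ and

$$K(x)=\frac{4S^2\,\alpha_1\alpha_2\alpha_3\,(\alpha_1\rho_1+\alpha_2\rho_2+\alpha_3\rho_3)}{\rho_1\rho_2\rho_3}.$$

**Theorem 3.** *Given positive charges $q=(q_1,q_2,q_3)$ at the vertices, there is at most one interior point $x$ such that*

$$q\ \text{ is proportional to }\ \big(\alpha_i|x-a_i|^{p+2}\big)_{i=1}^3\qquad\text{and}\qquad K(x)\ge\frac{p+1}{(p+2)^2}.$$

*If there is no such point, $V$ has exactly two equilibria. If there is one and the inequality is strict, $V$ has exactly four. In both cases all equilibria are nondegenerate. If equality holds, $x$ is a degenerate equilibrium.*

### Method

Ray and Lindsay [9] study the critical points of a normal mixture in three steps.

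1. All critical points lie on a *ridgeline manifold*, which is parametrized by a simplex and does not depend on the mixing weights.
2. For two components, they solve the critical point equation for the weight. This gives a function $\Pi$ on the ridgeline whose fibres are the critical sets.
3. A curvature function, again independent of the weights, decides the type of each critical point.

We treat $V$ as a mixture whose weights are the charges. For positive charges the ridgeline manifold is the simplex spanned by the $a_i$. This much is classical in electrostatics and is also used in [6]. The second step gives a map $\Pi$ from the simplex to the space of charges, and the third gives a region $\Omega$ where the Hessian is positive semidefinite.

The new ingredient is a global comparison of two points of $\Omega$. Membership in $\Omega$ bounds the variance of the ratios of their barycentric coordinates (Section 2). A short argument then shows that $\Pi$ is injective on $\Omega$, even up to scale, which settles positive charges (Section 3). A moment inequality shows that no value of $\Pi$ on $\Omega$ dominates another coordinatewise (Section 4). The Kelvin transform reduces mixed signs to this statement (Section 5). An index count finishes the proof (Section 6).

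## 2. The ridgeline reduction and a variance inequality

Throughout, put

$$s=1+\frac p2>1,\qquad \rho_i=|x-a_i|^2,\qquad u_i=\frac{a_i-x}{|a_i-x|},\qquad w_i=q_i\rho_i^{-s},\qquad W=\sum_i w_i .$$

Then

$$V=\sum_i w_i\rho_i,\qquad \nabla V=p\sum_i w_i(a_i-x),\qquad \operatorname{Hess}V=p\Big(2s\sum_i w_iu_iu_i^{\mathsf T}-W I\Big).\tag{1}$$

Suppose that the $a_i$ are affinely independent and that $x$ is an equilibrium. If $W=0$, then $\sum w_i=0$ and $\sum w_ia_i=0$, so every $w_i$ vanishes, which is impossible. Hence

$$W\neq0\qquad\text{and}\qquad x=\sum_i\frac{w_i}{W}\,a_i.\tag{2}$$

From here to the end of Section 5, the points $a_1,\dots,a_{d+1}$ are affinely independent in $\mathbb R^d$, and $\Delta$ is the open simplex that they span. For $x\in\Delta$ with barycentric coordinates $\alpha_i>0$, define

$$M(x)=\sum_i\alpha_i\rho_i,\qquad \Pi(x)=\Big(\frac{\alpha_i\rho_i^{\,s}}{M(x)}\Big)_{i=1}^{d+1},\qquad G(x)=\sum_i\alpha_iu_iu_i^{\mathsf T},$$

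$$\Omega=\{x\in\Delta:\ 2s\,G(x)-I\ \text{ is positive semidefinite}\}.$$

None of these objects depends on the charges.

**Lemma 4.** *Let all charges be positive. A point $x$ is an equilibrium if and only if $x\in\Delta$ and $q$ is proportional to $\Pi(x)$. In that case $q=V(x)\,\Pi(x)$, and $\operatorname{Hess}V(x)$ is a positive multiple of $2sG(x)-I$.*

*Proof.* At an equilibrium, (2) gives $\alpha_i=w_i/W>0$. Thus $q_i=W\alpha_i\rho_i^s$. By (1), $V(x)=WM(x)$ and $\operatorname{Hess}V(x)=pW(2sG(x)-I)$. Conversely, if $q$ is proportional to $\Pi(x)$, then $w$ is proportional to $\alpha$, so $\nabla V(x)=0$. ∎

We use the following notation for two points $x,y\in\Delta$. Their barycentric coordinates are $\alpha_i$ and $\beta_i$, and

$$\rho_i=|x-a_i|^2,\quad \rho_i'=|y-a_i|^2,\quad M=M(x),\quad M'=M(y),\quad D=|x-y|^2,$$

$$m_i=\alpha_i\rho_i,\qquad B_i=\frac{\beta_i}{\alpha_i},\qquad T_i=\frac{\rho_i'}{\rho_i}.$$

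Expanding squares gives $\sum\alpha_i\rho_i'=M+D$ and $\sum\beta_i\rho_i=M'+D$. Therefore

$$\sum m_i=M,\qquad \sum m_iT_i=M+D,\qquad \sum m_iB_i=M'+D,\qquad \sum m_iB_iT_i=M'.\tag{3}$$

Define two probability vectors by

$$P_i=\frac{m_i}{M},\qquad P_i'=\frac{\beta_i\rho_i'}{M'}=\frac{m_iB_iT_i}{M'}.$$

Recall that $\operatorname{Var}_P(f)=\sum_{i<j}P_iP_j(f_i-f_j)^2$.

**Lemma 5.** *If $x\in\Omega$, then $\operatorname{Var}_P(B)\le 2sD/M$. If $y\in\Omega$, then $\operatorname{Var}_{P'}(1/B)\le 2sD/M'$.*

*Proof.* Exchanging $x$ and $y$ exchanges the two statements, so we prove the first. Let $A$ be the $d\times(d+1)$ matrix with columns $\sqrt{\alpha_i}\,u_i$. All eigenvalues of $AA^{\mathsf T}=G(x)$ are at least $1/(2s)$. Hence $A$ has rank $d$, and

$$|z|^2\le 2s\,|Az|^2\qquad\text{for every } z\perp\ker A.$$

Since $\sum\alpha_i(a_i-x)=0$, the one-dimensional kernel of $A$ is spanned by $(\sqrt{m_i})_i$.

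Take $z_i=\sqrt{m_i}\,(B_i-c)$, where $c=\mathbb E_PB$. Then $z\perp\ker A$ and $|z|^2=M\operatorname{Var}_P(B)$. Moreover,

$$Az=\sum_i(\beta_i-c\,\alpha_i)(a_i-x)=y-x.$$

So $M\operatorname{Var}_P(B)\le2sD$. ∎

## 3. Positive charges

**Proposition 6.** *If $x,y\in\Omega$ and $\Pi(x)$ is proportional to $\Pi(y)$, then $x=y$.*

*Proof.* Written as sums over pairs, the two inequalities of Lemma 5 are

$$\sum_{i<j}m_im_j(B_i-B_j)^2\le 2sDM,\qquad \sum_{i<j}m_im_j\,\frac{T_iT_j}{B_iB_j}\,(B_i-B_j)^2\le 2sDM'.$$

Add them and use $1+r\ge2\sqrt r$ to get

$$\sum_{i<j}m_im_j\sqrt{\frac{T_iT_j}{B_iB_j}}\;(B_i-B_j)^2\le sD(M+M').\tag{4}$$

The hypothesis says that $B_iT_i^s$ does not depend on $i$. Fix $i<j$ and write $T_j/T_i=e^{2t}$. Then $B_i/B_j=e^{2st}$, so

$$\frac{B_i-B_j}{\sqrt{B_iB_j}}=2\sinh(st),\qquad \frac{T_j-T_i}{\sqrt{T_iT_j}}=2\sinh t.$$

These two numbers have the same sign, and $|\sinh(st)|\ge s|\sinh t|$ because $s>1$. Hence

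$$\sqrt{\frac{T_iT_j}{B_iB_j}}\;(B_i-B_j)^2\ \ge\ s\,(B_i-B_j)(T_j-T_i).\tag{5}$$

By (3),

$$\begin{aligned}\sum_{i<j}m_im_j(B_i-B_j)(T_j-T_i)&=\Big(\sum m_iB_i\Big)\Big(\sum m_iT_i\Big)-\Big(\sum m_i\Big)\Big(\sum m_iB_iT_i\Big)\\&=(M'+D)(M+D)-MM'\\&=D(M+M')+D^2.\end{aligned}$$

Combining this with (4) and (5) gives $D^2\le0$. ∎

By Lemma 4, positive charges therefore have at most one equilibrium with positive semidefinite Hessian. The next two sections extend this to mixed signs.

## 4. A comparison principle

**Proposition 7.** *If $x,y\in\Omega$ and $\Pi_i(x)\le\Pi_i(y)$ for every $i$, then $x=y$.*

The proof rests on a moment inequality.

**Lemma 8.** *Let $0<\varepsilon<1$. Let $b$ be a nonconstant random variable taking finitely many positive values $b_i$ with probabilities $P_i>0$. Suppose that $\mathbb E\,b^\varepsilon\le1$. Then*

$$L(b):=(\operatorname{Var}b)^2\cdot\min_{c\in\mathbb R}\mathbb E\big[b^\varepsilon(b^{-1}-c)^2\big]\ >\ \Big(\frac{2(\mathbb E\,b-1)}{1-\varepsilon}\Big)^3 .$$

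*Proof.* **Step 1: normalization.** Choose $\lambda\ge1$ with $\mathbb E(\lambda b)^\varepsilon=1$. We have

$$L(\lambda b)=\lambda^{2+\varepsilon}L(b)\le\lambda^3L(b),\qquad \mathbb E(\lambda b)-1\ge\lambda(\mathbb E\,b-1).$$

So the inequality for $\lambda b$ implies the inequality for $b$. Write $\mu_t=\mathbb E\,b^t$. We may now assume that $\mu_0=\mu_\varepsilon=1$.

**Step 2: Hölder's inequality.** The numbers $P_ib_i^\varepsilon$ sum to 1, and the minimum in $L(b)$ is the variance of $1/b$ with respect to them. Thus

$$L(b)=\Big(\sum_{i<j}P_iP_j(b_i-b_j)^2\Big)^2\ \sum_{i<j}P_iP_j(b_i-b_j)^2(b_ib_j)^{\varepsilon-2}.$$

Put $k=(1+\varepsilon)/3$, so that $\varepsilon=3k-1$ and $\frac13<k<\frac23$. Hölder's inequality gives $L(b)\ge J^3$, where

$$J=\sum_{i<j}P_iP_j(b_i-b_j)^2(b_ib_j)^{k-1}.$$

It remains to prove that

$$(1-\varepsilon)J>2(\mu_1-1).\tag{6}$$

**Step 3: lower bounds for $J$.** For $0<\theta<1$ and distinct $X,Y>0$,

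$$|X^\theta-Y^\theta|<\theta\,|X-Y|\,(XY)^{(\theta-1)/2}.$$

This is the inequality $\sinh(\theta r)<\theta\sinh r$ with $r=\frac12|\log(X/Y)|$. Consequently, if $\theta,\phi\in(0,1)$ and $2t+\theta+\phi=2k$, then

$$\mu_t\,\mu_{t+\theta+\phi}-\mu_{t+\theta}\,\mu_{t+\phi}=\sum_{i<j}P_iP_j(b_ib_j)^t(b_i^\theta-b_j^\theta)(b_i^\phi-b_j^\phi)<\theta\phi J.\tag{7}$$

The inequality is strict because $b$ is nonconstant.

**Step 4: two pointwise inequalities.** We claim that for all $X>0$,

$$(1-\varepsilon)(X^{2k}-X^{1-k})-2\varepsilon(1-k)(X-1)+k(X^\varepsilon-1)\ge0\qquad\text{if }\varepsilon\ge\tfrac12,\tag{8}$$

$$\varepsilon(X^{2k-1}-X^{1-k})+\varepsilon(1-2k)(X-1)+(1-k)(X^\varepsilon-1)\ge0\qquad\text{if }\varepsilon<\tfrac12.\tag{9}$$

For $\varepsilon=\frac12$, the left side of (8) is identically zero. Otherwise put $X=e^\tau$. Each left side is a linear combination of five exponentials in $\tau$, with exponents

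$$0<1-k<\varepsilon<1<2k\quad\text{in (8)},\qquad 2k-1<0<\varepsilon<1-k<1\quad\text{in (9)}.$$

In both cases the largest exponent has a positive coefficient. By Rolle's theorem, such a function has at most four real zeros, counted with multiplicity.

Both functions vanish at $\tau=0$, and so do their derivatives of orders $j=1,2,3$. For (8), this follows from the identities

$$(2k)^j-(1-k)^j=\varepsilon\,\sigma_j,\qquad 2(1-k)-k\varepsilon^{j-1}=(1-\varepsilon)\,\sigma_j,$$

where $(\sigma_1,\sigma_2,\sigma_3)=(1,\ 1+k,\ 1+3k^2)$. For (9), it follows from

$$(1-k)^j-(2k-1)^j=(1-\varepsilon)\,\nu_j=1-2k+(1-k)\varepsilon^{j-1},$$

where $(\nu_1,\nu_2,\nu_3)=(1,\ k,\ 1-3k+3k^2)$. These identities are checked by substituting $\varepsilon=3k-1$.

So in each case $\tau=0$ is the only zero, and its multiplicity is exactly four. The function does not change sign and is positive for large $\tau$. This proves (8) and (9).

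**Step 5: proof of (6).** Suppose first that $\varepsilon\ge\frac12$. Apply (7) with $(t,\theta,\phi)=(0,\varepsilon,1-k)$, and then take the expectation of (8) at $X=b$. This gives

$$\varepsilon(1-k)J>\mu_{2k}-\mu_{1-k}\ge\frac{2\varepsilon(1-k)}{1-\varepsilon}\,(\mu_1-1),$$

which is (6).

Now suppose that $\varepsilon<\frac12$. Both $b$ and $b^{2k-1}$ are convex functions of $b^\varepsilon$, so Jensen's inequality gives $\mu_1\ge1$ and $\mu_{2k-1}\ge1$. The expectation of (9) gives

$$\mu_{2k-1}-\mu_{1-k}\ge-(1-2k)(\mu_1-1).$$

Apply (7) with $(t,\theta,\phi)=(2k-1,\,k,\,1-\varepsilon)$. Here $t+\theta=\varepsilon$, $t+\phi=1-k$ and $t+\theta+\phi=1$. We obtain

$$k(1-\varepsilon)J>\mu_{2k-1}\mu_1-\mu_{1-k}=(\mu_1-1)\mu_{2k-1}+(\mu_{2k-1}-\mu_{1-k})\ge2k(\mu_1-1),$$

which is again (6). ∎

*Proof of Proposition 7.* Suppose that $x\ne y$. Put

$$\varepsilon=1-\frac1s\in(0,1),\qquad b_i=\frac{M}{M'}\,B_i,$$

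and regard $b$ as a random variable under $P$. It is nonconstant, because $\alpha$ and $\beta$ are distinct probability vectors.

The hypothesis reads $b_iT_i^s=\Pi_i(y)/\Pi_i(x)\ge1$, that is, $T_i\ge b_i^{-1/s}$. Hence

$$P_i'=P_i\,b_iT_i\ge P_i\,b_i^{\varepsilon}.$$

It follows that

$$\mathbb E_P\,b^\varepsilon\le1\qquad\text{and}\qquad \min_c\mathbb E_P\big[b^\varepsilon(b^{-1}-c)^2\big]\le\operatorname{Var}_{P'}(1/b).$$

Lemma 5 and (3) give

$$\operatorname{Var}_P(b)\le\frac{2sDM}{M'^2},\qquad \operatorname{Var}_{P'}(1/b)\le\frac{2sDM'}{M^2},\qquad \mathbb E_P\,b-1=\frac D{M'}.$$

Therefore

$$L(b)\le\Big(\frac{2sDM}{M'^2}\Big)^2\,\frac{2sDM'}{M^2}=\Big(\frac{2sD}{M'}\Big)^3=\Big(\frac{2(\mathbb E_P\,b-1)}{1-\varepsilon}\Big)^3 .$$

This contradicts Lemma 8. ∎

## 5. Proof of Theorem 2

**Step 1: the possible signs.** Let $x$ be an equilibrium with positive semidefinite Hessian. By (1), the trace of the Hessian is $p(p+2-d)W$. Since $p>d-2$ and $W\ne0$, we get $W>0$. Then (1) shows that

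$$H:=\sum_iw_iu_iu_i^{\mathsf T}\quad\text{is positive definite.}\tag{10}$$

At least $d$ of the charges must be positive. Otherwise some $\xi\ne0$ is orthogonal to every $u_i$ with $q_i>0$, and $\xi^{\mathsf T}H\xi\le0$.

In the same way, an equilibrium with negative semidefinite Hessian requires at least $d$ negative charges. Since $2d>d+1$, the two kinds cannot both occur. Replacing $q$ by $-q$ if necessary, we need only show that there is at most one equilibrium with positive semidefinite Hessian.

If all charges are positive, this follows from Lemma 4 and Proposition 6. In the remaining case we relabel and translate so that

$$q_1<0,\qquad q_2,\dots,q_{d+1}>0,\qquad a_1=0.$$

**Step 2: the critical value is negative.** Let $x$ be an equilibrium with positive semidefinite Hessian. Put $c_i=w_i\rho_i$ and $v_i=(a_i-x)/\rho_i$. By (1),

$$\sum c_i=V(x),\qquad \sum c_iv_i=0,\qquad \sum c_iv_iv_i^{\mathsf T}=H.$$

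By (10), the $v_i$ span $\mathbb R^d$. Since $v_1$ is a combination of the others, $v_2,\dots,v_{d+1}$ form a basis. Choose $\xi$ with $\langle\xi,v_i\rangle=1$ for all $i\ge2$, and put $C=\sum_{i\ge2}c_i>0$. Then $\langle\xi,v_1\rangle=-C/c_1$, so

$$0<\xi^{\mathsf T}H\xi=C+\frac{C^2}{c_1}=\frac{C\,V(x)}{c_1}.$$

As $c_1<0$, we conclude that $V(x)<0$.

**Step 3: inversion at the negative charge.** Write $z^*=z/|z|^2$. The points $0,a_2^*,\dots,a_{d+1}^*$ are affinely independent. Let $\Pi^*$ and $\Omega^*$ be the objects of Section 2 for this new simplex.

For $\lambda>0$, consider the following potential of *positive* charges at its vertices:

$$U_\lambda(\zeta)=\frac{\lambda}{|\zeta|^{p}}+\sum_{i\ge2}\frac{q_i|a_i|^{-p}}{|\zeta-a_i^*|^{p}}.$$

The identity $|z-a_i|=|z|\,|a_i|\,|z^*-a_i^*|$ gives

$$U_\lambda(z^*)-|q_1|=|z|^p\,\big(V(z)+\lambda\big).\tag{11}$$

Take $x$ as in Step 2 and $\lambda=-V(x)>0$. At $x$, the function $V+\lambda$ has value zero, gradient zero and positive semidefinite Hessian. These three properties, taken together, are preserved by multiplication by a positive smooth function and by smooth changes of coordinates.

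By (11), $x^*$ is therefore an equilibrium of $U_\lambda$ with positive semidefinite Hessian, and $U_\lambda(x^*)=|q_1|$. Lemma 4 gives

$$x^*\in\Omega^*,\qquad \Pi^*(x^*)=\frac1{|q_1|}\Big(-V(x),\ q_2|a_2|^{-p},\ \dots,\ q_{d+1}|a_{d+1}|^{-p}\Big).$$

Now let $x$ and $y$ be two equilibria with positive semidefinite Hessian. The vectors $\Pi^*(x^*)$ and $\Pi^*(y^*)$ agree in every coordinate except possibly the first. So one of them is coordinatewise at most the other. Proposition 7 gives $x^*=y^*$, and hence $x=y$. ∎

## 6. Proofs of Theorems 1 and 3

### Proof of Theorem 1(a)

By (2), all equilibria lie in the plane of the charges. At points of this plane, $\nabla V$ is tangent to the plane. At an equilibrium, the Hessian is block diagonal, and its block normal to the plane is $-pWI$, which is invertible. So we may take $n=2$, both for counting equilibria and for deciding nondegeneracy.

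A symmetric $2\times2$ matrix is either semidefinite or has negative determinant. Theorem 2 with $d=2$ applies for every $p>0$. It shows that every equilibrium is a nondegenerate saddle, apart from at most one *exceptional* equilibrium $x_0$ with semidefinite Hessian. Each saddle is an isolated zero of $\nabla V$ of index $-1$.

**The exceptional point is isolated and has index at most 1.** The trace of the Hessian at $x_0$ is $p^2W\ne0$. Choose orthonormal coordinates $(\xi,\eta)$ centred at $x_0$ with $V_{\eta\eta}(x_0)\ne0$. Then $\xi$ and $\tau=V_\eta$ form a real analytic coordinate system near $x_0$. In these coordinates the map $\nabla V$ has the form

$$(\xi,\tau)\mapsto\big(g(\xi)+\tau\,h(\xi,\tau),\ \tau\big),$$

with $g$ and $h$ analytic. Its zeros are the points $(\xi,0)$ with $g(\xi)=0$.

The function $g$ is not identically zero, because every equilibrium other than $x_0$ is isolated. So $x_0$ is isolated too. Scaling $h$ to zero deforms the map to $(g(\xi),\tau)$ without changing its zeros. Hence the index $\iota$ of $\nabla V$ at $x_0$ belongs to $\{-1,0,1\}$. If there is no exceptional point, put $\iota=0$.

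**Winding numbers.** Near $a_i$, the term $pq_i|x-a_i|^{-2s}(a_i-x)$ dominates $\nabla V$. So $\nabla V$ has no zeros near $a_i$, and its winding number on a small circle about $a_i$ is $1$, whatever the sign of $q_i$.

Let $Q=q_1+q_2+q_3$. If $Q\ne0$, then

$$\nabla V=-p|x|^{-2s}\big(Qx+O(1)\big)\qquad\text{as }|x|\to\infty.$$

So $\nabla V$ has no zeros far away, and its winding number on a large circle is $1$.

If $Q=0$, the dipole moment $v=\sum q_ia_i$ is nonzero by affine independence. Put $\omega=x/|x|$ and identify $\mathbb R^2$ with $\mathbb C$. Expanding (1) gives

$$\begin{aligned}\nabla V&=p|x|^{-2s}\big(v-2s\langle v,\omega\rangle\omega+O(|x|^{-1})\big)\\&=-p|x|^{-2s}\big(s\bar v\,\omega^2+(s-1)v+O(|x|^{-1})\big).\end{aligned}$$

The term $s\bar v\omega^2$ dominates. Again there are no zeros far away, and now the winding number on a large circle is $2$.

**The count.** The equilibria form a compact set of isolated points, so there are finitely many. The sum of their indices is the winding number on a large circle minus the three winding numbers about the charges. This is $-2$ if $Q\neq0$ and $-1$ if $Q=0$. Hence

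$$\#\{\text{nondegenerate saddles}\}=\begin{cases}2+\iota,&Q\ne0,\\ 1+\iota,&Q=0.\end{cases}\tag{12}$$

Adding the possible exceptional point gives at most four equilibria when $Q\neq0$, and at most three when $Q=0$. ∎

### Proof of Theorem 3

For $\{i,j,l\}=\{1,2,3\}$, the triangle $xa_ia_j$ has area $\alpha_lS$. So $\det(u_i,u_j)^2=4S^2\alpha_l^2/(\rho_i\rho_j)$, and the Cauchy–Binet formula gives

$$\det G(x)=\sum_{i<j}\alpha_i\alpha_j\det(u_i,u_j)^2=K(x).$$

Since $\operatorname{tr}G=1$, the smaller eigenvalue $\lambda\in[0,\frac12]$ of $G$ satisfies $\lambda(1-\lambda)=K$. Also $1/(2s)<\frac12$. Thus $x\in\Omega$ if and only if

$$K(x)\ge\frac1{2s}\Big(1-\frac1{2s}\Big)=\frac{p+1}{(p+2)^2},$$

and the inequality is strict exactly when $2sG(x)-I$ is positive definite.

For positive charges the planar Hessian has positive trace, so it is never negative semidefinite. By Lemma 4, the points described in Theorem 3 are therefore exactly the exceptional equilibria. There is at most one, by Proposition 6.

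If there is none, (12) gives two nondegenerate saddles and no other equilibria. If there is one and the inequality is strict, it is a nondegenerate planar minimum. Then $\iota=1$, and (12) gives three nondegenerate saddles in addition. If equality holds, the Hessian at $x$ is singular. ∎

### Proof of Theorem 1(c)

Let $\ell_i$ be the length of the side opposite $a_i$, and let $\ell=\ell_1+\ell_2+\ell_3$. At the incentre $x$ we have the standard formulas

$$\alpha_i=\frac{\ell_i}{\ell},\qquad \rho_i=\frac{\ell_1\ell_2\ell_3\,(\ell-2\ell_i)}{\ell_i\,\ell}.$$

They give $\sum\alpha_i\rho_i=\ell_1\ell_2\ell_3/\ell$. Heron's formula $16S^2=\ell\prod_i(\ell-2\ell_i)$ gives $\rho_1\rho_2\rho_3=16S^2(\ell_1\ell_2\ell_3)^2/\ell^4$. Hence

$$K(x)=\frac14>\frac{p+1}{(p+2)^2}.$$

By Theorem 3, the charges $q_i=\ell_i\,|x-a_i|^{p+2}$ have exactly four equilibria, all nondegenerate. ∎

### Proof of Theorem 1(b)

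Take the line of the charges as the first coordinate axis, and regard the $a_i$ as real numbers. Write $x=(t,z)$ with $z\in\mathbb R^{n-1}$. Put

$$\delta_1=a_3-a_2,\qquad\delta_2=a_1-a_3,\qquad\delta_3=a_2-a_1.$$

Then $\sum\delta_i=\sum\delta_ia_i=0$ and $\sum\delta_ia_i^2=-\delta_1\delta_2\delta_3\ne0$.

**Off the line.** At an equilibrium with $z\ne0$, (1) gives $\sum w_i=\sum w_ia_i=0$. So $w$ is a nonzero multiple of $\delta$, and $\rho_i=\lambda\,|q_i/\delta_i|^{1/s}$ for some $\lambda>0$. The identity

$$\sum_i\delta_i\rho_i=\sum_i\delta_ia_i^2\ne0$$

allows at most one value of $\lambda$. Hence the $\rho_i$ are determined, and so are $t$ and $|z|$. By rotational symmetry, the set of equilibria off the line is empty or is a single $(n-2)$-sphere.

**On the line.** Put $y_i=\delta_i(t-a_i)$ and $Q_i=q_i\operatorname{sgn}(\delta_i)|\delta_i|^{p+1}$. The equilibrium equation is

$$\sum_i Q_i\operatorname{sgn}(y_i)\,|y_i|^{-p-1}=0.$$

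The $y_i$ are nonzero and sum to zero. So exactly one of them, say $y_l$, has sign opposite to the other two, $y_i$ and $y_j$ with $i<j$. The ratio $\theta=-y_i/y_l$ lies in $(0,1)$ and is a nonconstant Möbius function of $t$. Hence the pair $(l,\theta)$ determines $t$. The equation becomes

$$Q_i\,\theta^{-p-1}+Q_j\,(1-\theta)^{-p-1}=Q_l.\tag{13}$$

Suppose that $Q_1,Q_2,Q_3$ have the same sign. Then (13) forces $|Q_l|>|Q_i|+|Q_j|$, which holds for at most one $l$. For that $l$, the left side is strictly convex or strictly concave in $\theta$, so there are at most two solutions.

Otherwise, exactly one choice of $l$ has $Q_iQ_j>0$. For that choice the two sides of (13) have opposite signs, so there is no solution. For each of the other two choices the left side is strictly monotone in $\theta$, so there is at most one solution.

In both cases there are at most two equilibria on the line. ∎
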